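\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\slC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\tr}{Tr}

\title[Torsion in skein modules of Seifert manifolds]{An elementary proof of torsion in the skein modules of Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belletti and Detcherry proved that the Kauffman bracket skein module of an orientable Seifert manifold has $(A\pm1)$-torsion as soon as the manifold contains a closed orientable incompressible surface that is not boundary parallel. We give a short proof of their theorem, for manifolds with or without boundary. All cases follow from one criterion, which is obtained by switching the crossings between two curves on a surface. No finiteness theorem for skein modules is used, and no skein module or character variety has to be computed.
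\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note is about torsion in the following invariant of $3$-manifolds, which goes back to Przytycki \cite{Prz91} and Turaev \cite{Tur88}.

\begin{definition}
The \emph{Kauffman bracket skein module} $\Sk(M)$ of a compact oriented $3$-manifold $M$ is the $\Z[A^{\pm1}]$-module with one generator for each isotopy class of framed links in $M$, the empty link included, and with relations
$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})\,L.$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$, and $\bigcirc$ is a trivial framed knot in a ball that misses $L$. We say that $\Sk(M)$ has \emph{$(A\pm1)$-torsion} if neither multiplication by $A+1$ nor multiplication by $A-1$ is injective on it.
\end{definition}

A conjecture of Przytycki \cite[Problem 1.92]{Kirby} predicts that a closed, two-sided, essential surface which is not boundary parallel forces $\Sk(M)$ to have torsion. The first evidence came from spheres and tori, in work of Przytycki \cite{Prz99} and Veve \cite{Veve}. For Seifert manifolds the conjecture was established by Belletti and Detcherry, and our purpose is to give a simpler proof of their result.

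\begin{theorem}[{\cite[Theorem 1.5]{BD24}}]\label{thm:main}
If a compact orientable Seifert manifold $M$ contains a closed orientable surface that is incompressible and not boundary parallel, then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{theorem}

As usual, spheres do not count as incompressible; Remark \ref{rk:spheres} shows that this convention is needed. The abstract of \cite{BD24} words the result as an equivalence, but the theorem stated and proved there is the implication above, and we do not discuss the converse.

The proof in \cite{BD24} combines four criteria for torsion. For closed $M$, it compares the finite dimensionality of $\Sk(M)\otimes\Q(A)$, quoted from Gunningham, Jordan and Safronov \cite{GJS}, with the fact that the character variety is infinite, due to Detcherry, Kalfagianni and Sikora \cite{DKS}. Most manifolds with boundary are treated by two criteria for embedded tori. These miss some manifolds with non-orientable base, for which a further finiteness theorem is proved by a calculation with arrowed diagrams \cite[Section 5]{BD24}. Both finiteness statements can now be replaced by the general result of \cite{BD25}. The shortest proof of that result known to us is Belletti's \cite{Bel26}, which uses Jones--Wenzl bases, fusion rules, Dehn--Thurston coordinates and lattice point counts.

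We dispense with finiteness altogether and use a single criterion, Theorem \ref{thm:criterion}. Roughly, it says that if two loops on a surface in $M$ become equal at $A=-1$ on each side of the surface, but have different Goldman brackets with a third curve, then $\Sk(M)$ has torsion. We apply it to the orientation double cover of the punctured base, and to the torus around a regular fiber. The only outside inputs are the evaluation of skeins on $\slC$-representations, Barrett's symmetry $A\mapsto-A$, and textbook facts on Seifert manifolds; all of them are also used in \cite{BD24}.

Several ingredients come from earlier work. That commutators of skeins reduce to Goldman's bracket \cite{Gol86} is due to Turaev \cite{Tur91} and to Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK}. The closest precedent for our criterion is in March\'e's study of skein modules to first order at $A=-1$ \cite[Section 2.2]{Mar15}. He attaches to a manifold with boundary an operator whose failure to be linear over functions is a Goldman bracket, and our criterion amounts to comparing his product rule on the two sides of a surface. Its first application extends to singular tori the idea of sliding a curve around a torus \cite{Prz99,Veve,BD24}. Finally, the representations in Section \ref{sec:genus0}, which send the fiber to $-I$, are of the kind used in \cite[Section 6]{BD24}.

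\textbf{Structure of the paper:} Section \ref{sec:criterion} contains the criterion. Section \ref{sec:horizontal} applies it to closed manifolds with a horizontal surface, and Section \ref{sec:vertical} to manifolds whose base has positive genus or enough marked points. In Section \ref{sec:proof} we check that this accounts for every manifold in Theorem \ref{thm:main}.

\section{Torsion detected by the Goldman bracket}
\label{sec:criterion}

We begin with some notation. Let $R\subset\Q(A)$ be the ring of rational functions with no pole at $A=-1$, which is a localization of $\Z[A^{\pm1}]$. In $R$, the element $\hbar=A-A^{-1}$ is a unit times $A+1$. Set
$$\Sk_R(M)=\Sk(M)\otimes_{\Z[A^{\pm1}]}R,\qquad K(M)=\Sk_R(M)/\hbar\,\Sk_R(M).$$
In $K(M)$ we have $A=-1$, so crossing changes and changes of framing have no effect. Hence union of links makes $K(M)$ a commutative $\Q$-algebra, and a loop $x$ defines an element $t_x\in K(M)$ that depends only on its unoriented free homotopy class. For $x,y\in\pi_1(M)$, the first Kauffman relation reads
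\begin{equation}\label{eq:trace}
-t_xt_y=t_{xy}+t_{x^{-1}y}.
\end{equation}
We use two standard facts.
\begin{itemize}
\item A representation $\rho:\pi_1(M)\to\slC$ defines an algebra morphism $K(M)\to\C$ with $t_x\mapsto-\tr\rho(x)$ \cite{Bul97,PS00}; this is a consequence of the Cayley--Hamilton identity. We write $\xi(\rho)$ for the resulting value of a skein $\xi$.
\item A spin structure on $M$ gives each framed link a sign, and multiplying links by their signs turns the Kauffman relations for $A$ into those for $-A$ \cite{Bar99}. Thus $\Sk(M)$ has $(A-1)$-torsion if and only if it has $(A+1)$-torsion.
\end{itemize}

Let $N_+,N_-\subset M$ be compact $3$-dimensional submanifolds whose intersection is a compact surface $\Sigma$ lying in the boundary of both. We orient $\Sigma$ as a part of $\partial N_-$. It may be disconnected or have boundary, and $N_+\cup N_-$ need not be all of $M$. For oriented loops $\gamma,\delta$ in general position on $\Sigma$ and a representation $\rho:\pi_1(M)\to\slC$, put
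$$\{\gamma,\delta\}_\rho=\sum_{p\in\gamma\cap\delta}\varepsilon_p\left(\tr\rho(\gamma_p\delta_p)-\tr\rho(\gamma_p\delta_p^{-1})\right),$$
where $\varepsilon_p$ is the sign of the intersection and $\gamma_p,\delta_p$ are the two loops based at $p$. Up to normalization this is the Goldman bracket, but we will need nothing beyond the formula.

\begin{theorem}\label{thm:criterion}
Let $\gamma,\gamma'$ be loops and $\delta$ a simple closed curve, in general position on $\Sigma$. Assume that
\begin{enumerate}
\item $t_\gamma=t_{\gamma'}$ both in $K(N_+)$ and in $K(N_-)$;
\item $\{\gamma,\delta\}_\rho\neq\{\gamma',\delta\}_\rho$ for some representation $\rho:\pi_1(M)\to\slC$.
\end{enumerate}
Then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{theorem}

\begin{proof}
Choose crossings to turn $\gamma$ into a knot diagram on $\Sigma$. Pushing it to either side of $\Sigma$ gives framed knots $\gamma_\pm$ in the interior of $N_\pm$, which are isotopic in $M$. Define $\gamma'_\pm$ in the same way. By (1) there are $u_\pm\in\Sk_R(N_\pm)$ such that
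\begin{equation}\label{eq:u}
\gamma_\pm-\gamma'_\pm=\hbar\,u_\pm\quad\text{in }\Sk_R(N_\pm).
\end{equation}

Frame $\delta$ by $\Sigma$. Since $\delta$ misses the interior of $N_\pm$, adding it to a link defines linear maps $\Sk_R(N_\pm)\to\Sk_R(M)$, $u\mapsto u\cup\delta$. The diagrams of $\gamma_+\cup\delta$ and $\gamma_-\cup\delta$ differ by switching the crossings at $\gamma\cap\delta$, and we switch them one at a time. By the Kauffman relation, the links before and after the switch at $p$ differ by $\varepsilon_p\hbar\,(L_p-L_p')$, where the smoothings $L_p$ and $L'_p$ are knots homotopic to $\gamma_p\delta_p$ and $\gamma_p\delta_p^{-1}$. Summing over $p$ gives $b\in\Sk_R(M)$ with
\begin{equation}\label{eq:b}
\gamma_+\cup\delta-\gamma_-\cup\delta=\hbar\,b,\qquad b(\rho)=-\{\gamma,\delta\}_\rho.
\end{equation}
Let $b'$ be the analogous element for $\gamma'$, and consider in $\Sk_R(M)$ the elements
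$$v=u_+-u_-,\qquad w=u_+\cup\delta-u_-\cup\delta-b+b'.$$
Equations \eqref{eq:u} and \eqref{eq:b} give $\hbar v=\hbar w=0$. On the other hand,
$$w(\rho)-t_\delta(\rho)\,v(\rho)=\{\gamma,\delta\}_\rho-\{\gamma',\delta\}_\rho\neq0,$$
so $v$ and $w$ are not both zero. Thus $A+1$ is not injective on $\Sk_R(M)$. As localization is exact, it is not injective on $\Sk(M)$ either, and by Barrett's symmetry neither is $A-1$.
\end{proof}

\section{Torsion arising from horizontal surfaces}
\label{sec:horizontal}

From now on $M$ is a compact, connected, oriented Seifert manifold with base $B$, and $h$ denotes a regular fiber. A surface in $M$ is \emph{horizontal} if it is transverse to all fibers, and \emph{vertical} if it is a union of regular fibers. For $\lambda\in\C^*$ we write $\Delta(\lambda)=\mathrm{diag}(\lambda,\lambda^{-1})$.

In this section we apply Theorem \ref{thm:criterion} to the torus around a regular fiber. Condition (1) will come from the following identity.

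\begin{lemma}\label{lem:central}
Let $N$ be a compact connected oriented $3$-manifold and let $h$ be central in $\pi_1(N)$. If $g\in\pi_1(N)$ is null-homologous, then $t_{gh}=t_{gh^{-1}}$ in $K(N)$.
\end{lemma}

\begin{proof}
Set $f(x)=t_{xh}-t_{xh^{-1}}$. As $h$ is central, $f$ is invariant under conjugation. Moreover $f(x^{-1})=-f(x)$, so \eqref{eq:trace} gives
$$-t_xf(y)=f(xy)+f(x^{-1}y),\qquad -t_yf(x)=f(xy)-f(x^{-1}y).$$
Adding these, we get $-2f(xy)=t_xf(y)+t_yf(x)$. In particular
$$-2f(xyz)=t_xf(yz)+t_{yz}f(x)=-2f(xzy)$$
for all $x,y,z$. Replacing $x$ by $xy^{-1}z^{-1}$ shows that $f$ does not change when its argument is multiplied by a commutator. Hence $f(g)=f(1)=0$.
\end{proof}

\begin{proposition}\label{prop:horizontal}
If $M$ is closed, $B$ is orientable and $M$ contains a closed horizontal surface $S$, then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{proposition}

\begin{proof}
Since $M$ and $B$ are orientable, the fibers are the orbits of a circle action, and they co-orient $S$. Let $\varphi:\pi_1(M)\to\Z$ be the algebraic intersection with $S$, so that $k=\varphi(h)>0$, and let $\rho(x)=\Delta(2^{\varphi(x)})$.

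Take for $N_-$ a fibered neighborhood of a regular fiber that meets $S$ in $k$ meridian disks, and for $N_+$ the closure of its complement. On the torus $\Sigma=\partial N_-$, with meridian $\mu$, consider the straight curves
$$\gamma=\mu^kh,\qquad\gamma'=\mu^kh^{-1},\qquad\delta=h.$$
In $K(N_-)$ we have $t_\gamma=t_h=t_{\gamma'}$. In $\pi_1(N_+)$ the fiber $h$ is central, and $\mu^k$ is null-homologous because $S\cap N_+$ is bounded by $k$ coherently oriented meridians. So $t_\gamma=t_{\gamma'}$ in $K(N_+)$ by Lemma \ref{lem:central}.

Each of $\gamma,\gamma'$ crosses $\delta$ in $k$ points, all with the same sign $\varepsilon$. As $\rho(\mu)=I$,
$$\{\gamma,\delta\}_\rho=\varepsilon k\,(4^k+4^{-k}-2)=-\{\gamma',\delta\}_\rho.$$
This number is not zero, so Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Torsion arising from curves in the base}
\label{sec:vertical}

The second application of Theorem \ref{thm:criterion} places no restriction on $\partial M$ or on the orientability of $B$. Let $\widehat B$ be the closed surface obtained by capping off $\partial B$ with disks. Its \emph{marked points} are the centers of these disks and the images of the exceptional fibers, and $m$ denotes their number. Let $F\subset B$ be the complement in $\widehat B$ of disjoint open disks, one around each marked point; if $m=0$, we remove one arbitrary disk instead.

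Let $\Sigma\to F$ be the orientation double cover and $\tau$ its orientation-reversing deck involution. When $F$ is orientable, $\Sigma$ consists of two copies of $F$. Since $\partial F\neq\emptyset$, there is only one circle bundle over $F$ with orientable total space, so the part of $M$ above $F$ is
$$M_0=(\Sigma\times S^1)\big/\,(x,z)\sim(\tau x,\bar z).$$
We use its standard splitting into two interval bundles $N_\pm=\{\pm\operatorname{Re}z\geq0\}$. We identify $\Sigma$ with $N_+\cap N_-$ by $x\mapsto[x,\sqrt{-1}]$, and $F$ with the section $\{z=1\}$. Inside $N_\pm$, the inclusion of $\Sigma$ is homotopic to the $\tau$-invariant map $x\mapsto[x,\pm1]$. Therefore:
\begin{equation}\label{eq:homotopic}
\text{every loop $\gamma$ on $\Sigma$ is homotopic to $\tau\gamma$, both in $N_+$ and in $N_-$.}
\end{equation}
The same homotopy shows that a representation of $\pi_1(M)$ can be evaluated on a loop of $\Sigma$ by projecting the loop to $F$.

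\begin{proposition}\label{prop:vertical}
Let $c$ be a simple closed curve in the interior of $F$, which is one-sided if $F$ is non-orientable, and let $\delta$ be a component of its preimage in $\Sigma$. If $\{\gamma,\delta\}_\rho\neq0$ for some loop $\gamma$ on $\Sigma$ and some $\rho:\pi_1(M)\to\slC$, then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:criterion} with $\gamma'=\tau\gamma$. Condition (1) holds by \eqref{eq:homotopic}. If $F$ is orientable, then $\tau\gamma$ and $\delta$ lie in different components of $\Sigma$, so $\{\tau\gamma,\delta\}_\rho=0$. If $c$ is one-sided, then $\tau\delta=\delta$ as an oriented curve. Now $\tau$ changes the sign of every intersection, and by \eqref{eq:homotopic} it changes no trace. Hence
$$\{\tau\gamma,\delta\}_\rho=\{\tau\gamma,\tau\delta\}_\rho=-\{\gamma,\delta\}_\rho.$$
In both cases condition (2) holds.
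\end{proof}

It remains to exhibit one non-zero bracket.

\subsection{The case of a base with infinite homology}

\begin{lemma}\label{lem:genus}
If $\widehat B$ is neither $S^2$ nor $\RP^2$, then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{lemma}

\begin{proof}
Let $c\subset F$ be a standard generator of $\pi_1(\widehat B)$: a non-separating curve if $\widehat B$ is orientable, and the core of one of its $g\geq2$ cross-caps otherwise. Then $c$ has infinite order in homology, so some morphism $\varphi:H_1(\widehat B)\to\Z$ has $\varphi(c)\neq0$. Pull $\varphi$ back to $M$ and set $\rho(x)=\Delta(2^{\varphi(x)})$.

Let $\delta$ be a component of the preimage of $c$. Since $\varphi(\delta)\neq0$, while $\varphi$ vanishes on each component of $\partial\Sigma$, the curve $\delta$ does not separate its component of $\Sigma$. Thus some loop $\gamma$ crosses $\delta$ exactly once. After a Dehn twist along $\delta$ if necessary, $\varphi(\gamma)\neq0$. Then
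$$\{\gamma,\delta\}_\rho=\pm\big(2^{\varphi(\gamma)}-2^{-\varphi(\gamma)}\big)\big(2^{\varphi(\delta)}-2^{-\varphi(\delta)}\big)\neq0,$$
and we conclude by Proposition \ref{prop:vertical}.
\end{proof}

\subsection{The case of the sphere and the projective plane}
\label{sec:genus0}

Here we need non-abelian representations, which the next lemma supplies.

\begin{lemma}\label{lem:matrices}
Let $n\geq2$ and $\zeta_1,\dots,\zeta_n\in\C^*$. For all but finitely many $d\in\C^*$, there are $Q_1,\dots,Q_n\in\slC$ such that $Q_i$ has eigenvalues $\zeta_i^{\pm1}$, the product $Q_1\cdots Q_n$ is $\Delta(d)$, and both off-diagonal entries of $Q_1$ are non-zero.
\end{lemma}

\begin{proof}
Put $T_i=\zeta_i+\zeta_i^{-1}$ and $e=d/(\zeta_3\cdots\zeta_n)$. Take $Q_i=\Delta(\zeta_i)$ for $i\geq3$, and
$$Q_1=\begin{pmatrix}r&1\\rs-1&s\end{pmatrix},\quad Q_2=Q_1^{-1}\Delta(e),\quad\text{where}\quad s=\frac{T_2e-T_1}{e^2-1},\quad r=T_1-s.$$
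The product is $\Delta(d)$, and we have $\tr Q_1=T_1$ and $\tr Q_2=se+re^{-1}=T_2$. The entry $rs-1$ is a rational function of $d$ that tends to $-1$ at infinity, so it has finitely many zeros.
\end{proof}

\begin{lemma}\label{lem:genus0}
If $\widehat B=S^2$ and $m\geq4$, or if $\widehat B=\RP^2$ and $m\geq2$, then $\Sk(M)$ has $(A\pm1)$-torsion.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m\in\pi_1(F)$ be loops around the boundary components. We first explain how to extend a representation $\rho$ from $\pi_1(F)$ to $\pi_1(M)$. The group $\pi_1(M_0)$ is a semidirect product $\langle h\rangle\rtimes\pi_1(F)$, so we may set $\rho(h)=-I$. If the $i$-th marked point comes from an exceptional fiber, filling it in adds a relation $q_i^{\alpha_i}h^{\beta_i}=1$, with $\alpha_i\geq2$ coprime to $\beta_i$. Set $\zeta_i=\exp(\pi\sqrt{-1}\,\beta_i/\alpha_i)$ in that case, and $\zeta_i=\sqrt{-1}$ otherwise. As $\zeta_i\neq\pm1$, a matrix with eigenvalues $\zeta_i^{\pm1}$ is diagonalizable. Hence $\rho$ extends to $\pi_1(M)$ whenever each $\rho(q_i)$ has eigenvalues $\zeta_i^{\pm1}$.

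In both cases $\delta$ will separate its component of $\Sigma$. We take the base point $o$ on $\delta$, and $\gamma=xy$, where $x$ and $y$ are loops at $o$ lying on opposite sides of $\delta$. After a small homotopy, $\gamma$ crosses $\delta$ twice, with opposite signs, and it reads $xy$ from one crossing and $yx$ from the other. So if $\rho(x)=X$, $\rho(y)=Y$ and $\rho(\delta)=\Delta(d)$, then
\begin{equation}\label{eq:bracket}
\begin{aligned}
\{\gamma,\delta\}_\rho&=\pm\tr\big((XY-YX)(\Delta(d)-\Delta(d^{-1}))\big)\\
&=\pm2\,(d-d^{-1})\,(X_{12}Y_{21}-X_{21}Y_{12}).
\end{aligned}
\end{equation}
Below, $d\neq\pm1$ is chosen outside the finite sets excluded by Lemma \ref{lem:matrices}. By Proposition \ref{prop:vertical}, it suffices to make the last factor of \eqref{eq:bracket} non-zero.

\emph{Case 1: $\widehat B=S^2$.} Here $\pi_1(F)=\langle q_1,\dots,q_m\mid q_1\cdots q_m=1\rangle$. Let $c=q_1q_2$ be a curve that separates the first two holes from the others. In one of the two copies of $F$ that form $\Sigma$, take $\delta=c$, $x=q_1$ and $y=q_3$. As $m-2\geq2$, two applications of Lemma \ref{lem:matrices} give matrices $\rho(q_i)=Q_i$ with the required eigenvalues, such that
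$$Q_1Q_2=\Delta(d),\qquad Q_3\cdots Q_m=\Delta(d^{-1}),$$
and such that $X=Q_1$ and $Y=Q_3$ have non-zero off-diagonal entries. We are free to conjugate $Q_3,\dots,Q_m$ by $\Delta(\lambda)$. This turns the last factor of \eqref{eq:bracket} into $\lambda^{-2}X_{12}Y_{21}-\lambda^2X_{21}Y_{12}$, which is non-zero for a suitable $\lambda$.

\emph{Case 2: $\widehat B=\RP^2$.} Let $c\subset F$ be a projective line, with class $a\in\pi_1(F)$. Cutting $F$ along $c$ gives a disk with $m$ holes $F'$, and $\Sigma=F'\cup_\delta\tau F'$. We choose the $q_i$ in $F'$ so that their product is $\delta$. Then $\delta$ projects to $a^2$, and
$$\pi_1(F)=\langle a,q_1,\dots,q_m\mid q_1\cdots q_m=a^2\rangle.$$
Let $\tilde a$ be the half of $\delta$ that goes from $o$ to $\tau o$. Take $x=q_1$, which lies in $F'$, and $y=\tilde a\,(\tau q_1)\,\tilde a^{-1}$, which lies in $\tau F'$ and projects to $aq_1a^{-1}$. As $m\geq2$, Lemma \ref{lem:matrices} gives matrices $\rho(q_i)=Q_i$ with the required eigenvalues and with product $\Delta(d)$. Set $\rho(a)=\Delta(\lambda)$, where $\lambda^2=d$. Then $X=Q_1$ and $Y=\Delta(\lambda)X\Delta(\lambda)^{-1}$, so the last factor of \eqref{eq:bracket} is $(d^{-1}-d)X_{12}X_{21}\neq0$.
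\end{proof}

\section{Torsion in Seifert manifolds with an incompressible surface}
\label{sec:proof}

To conclude we need two classical facts, both proved in \cite[Section 1.2]{Hatcher}. First, an orientable Seifert manifold is irreducible unless it is $S^1\times S^2$ or $\RP^3\#\RP^3$. Second, in a compact irreducible Seifert manifold, a closed two-sided incompressible surface is isotopic to a vertical or a horizontal one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the given surface, which we may assume connected. It is two-sided, of positive genus, and $\pi_1$-injective by the loop theorem. So $\pi_1(M)$ is not virtually cyclic, and $M$ is irreducible by the first fact. By the second we may take $S$ vertical or horizontal. In view of Lemmas \ref{lem:genus} and \ref{lem:genus0}, we may also assume that
$$\widehat B=S^2\text{ and }m\leq3,\qquad\text{or}\qquad\widehat B=\RP^2\text{ and }m\leq1.$$

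If $S$ were vertical, it would be the torus above a two-sided simple closed curve that avoids the marked points. Under our assumption, such a curve bounds a disk in $\widehat B$ with at most one marked point. Then $S$ would bound a solid torus or be boundary parallel, contrary to the hypothesis.

So $S$ is horizontal. Its image in $B$ is open and closed and misses $\partial B$. Hence $M$ is closed and $S$ is a finite orbifold cover of $B$. A projective plane with at most one cone point has positive orbifold Euler characteristic, whereas $\chi(S)\leq0$. Therefore $B$ is a sphere, and Proposition \ref{prop:horizontal} finishes the proof.
\end{proof}

\begin{remark}\label{rk:spheres}
Of the two orientable Seifert manifolds with an essential sphere, $S^1\times S^2$ is covered by Proposition \ref{prop:horizontal}. For $\RP^3\#\RP^3$ the conclusion of Theorem \ref{thm:main} is false. Indeed, by Mroczkowski \cite[Theorem 1]{Mro11}, its skein module is the sum of a free module and the quotient of $\Z[A^{\pm1}][t]$ by the span of polynomials $r_n$, $n\geq2$, where $r_n$ has degree $n$ in $t$ and leading coefficient $A^{n+1}+A^{-n-1}$. The $r_n$ remain linearly independent at $A=1$ and at $A=-1$, so multiplication by $A-1$ and by $A+1$ is injective on the quotient.
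\end{remark}

\begin{thebibliography}{BFK99}

\bibitem[Bar99]{Bar99}
J.~W. Barrett, \emph{Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 267--275.

\bibitem[Bel26]{Bel26}
G.~Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem[BD24]{BD24}
G.~Belletti and R.~Detcherry, \emph{On torsion in the Kauffman bracket skein module of $3$-manifolds}, arXiv:2406.17454.

\bibitem[BD25]{BD25}
G.~Belletti and R.~Detcherry, \emph{An effective proof of finiteness for Kauffman bracket skein modules}, arXiv:2507.02589.

\bibitem[Bul97]{Bul97}
D.~Bullock, \emph{Rings of $\slC$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997), 521--542.

\bibitem[BFK99]{BFK}
D.~Bullock, C.~Frohman and J.~Kania-Bartoszy\'nska, \emph{Understanding the Kauffman bracket skein module}, J. Knot Theory Ramifications \textbf{8} (1999), 265--277.

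\bibitem[DKS24]{DKS}
R.~Detcherry, E.~Kalfagianni and A.~S. Sikora, \emph{Skein modules and character varieties of Seifert manifolds}, preprint, 2024.

\bibitem[Gol86]{Gol86}
W.~M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[GJS23]{GJS}
S.~Gunningham, D.~Jordan and P.~Safronov, \emph{The finiteness conjecture for skein modules}, Invent. Math. \textbf{232} (2023), 301--363.

\bibitem[Hat]{Hatcher}
A.~Hatcher, \emph{Notes on basic $3$-manifold topology}, \url{https://pi.math.cornell.edu/~hatcher/3M/3Mfds.pdf}.

\bibitem[Kir97]{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem[Mar15]{Mar15}
J.~March\'e, \emph{The Kauffman skein module at first order}, arXiv:1510.09111.

\bibitem[Mro11]{Mro11}
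M.~Mroczkowski, \emph{Kauffman bracket skein module of the connected sum of two projective spaces}, J. Knot Theory Ramifications \textbf{20} (2011); arXiv:1008.1007.

\bibitem[Prz91]{Prz91}
J.~H. Przytycki, \emph{Skein modules of $3$-manifolds}, Bull. Polish Acad. Sci. Math. \textbf{39} (1991), 91--100.

\bibitem[Prz99]{Prz99}
J.~H. Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. \textbf{16} (1999), 45--66.

\bibitem[PS00]{PS00}
J.~H. Przytycki and A.~S. Sikora, \emph{On skein algebras and $\mathrm{Sl}_2(\C)$-character varieties}, Topology \textbf{39} (2000), 115--148.

\bibitem[Tur88]{Tur88}
V.~G. Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI \textbf{167} (1988), 79--89.

\bibitem[Tur91]{Tur91}
V.~G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 635--704.

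\bibitem[Vev99]{Veve}
M.~A. Veve, \emph{Torsion in the KBSM of a $3$-manifold caused by an incompressible torus and detectable by a hyperbolic structure}, Kobe J. Math. \textbf{16} (1999).

\end{thebibliography}
\end{document}
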